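\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rmq}[theorem]{Remark}
\newtheorem{exple}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}[1]{\mathcal{B}_{#1}^{\oplus}}

\title[A finite presentation of the Dubrovina--Dubrovin monoid]{A finite presentation of the Dubrovina--Dubrovin positive cone of the braid group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
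Dubrovina and Dubrovin discovered a left-invariant ordering of the $n$-strand braid group whose positive cone $\DD{n}$ is generated, as a monoid, by $n-1$ elements. The monoid $\DD{3}$ is defined by a single relation. For $n\geq 4$, Dehornoy showed that $\DD{n}$ cannot be handled by his theory of triangular presentations, and no finite presentation seems to have been known.

We prove that $\DD{n}$ is finitely presented for every $n$. The presentation is explicit. It has one relation for each pair of generators, and each relation expresses a generator as a word of length at most eight. For $n=4$ the number of relations is the least possible. We also show that $\DD{n}$ is of type $\mathrm{FP}_\infty$ on both sides.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The braid group $\B_n$ carries a left-invariant linear ordering, by a theorem of Dehornoy~\cite{Deh94}. Such an ordering is encoded by its \emph{positive cone}, the monoid of all elements $g\geq 1$. This monoid contains one of $g, g^{-1}$ for every $g$, and it is rarely finitely generated. When it is, the ordering is determined by finitely many inequalities, hence is an isolated point in the space of left-invariant orderings of the group. We refer to~\cite{DDRW} for an account of the subject.

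Dubrovina and Dubrovin~\cite{DD} found that braid groups do have finitely generated positive cones. They proved that the submonoid $\DD{n}$ of $\B_n$ generated by
\[ s_1=\sigma_1\sigma_2\cdots\sigma_{n-1},\quad s_2=(\sigma_2\cdots\sigma_{n-1})^{-1},\quad s_3=\sigma_3\cdots\sigma_{n-1},\quad\dots,\quad s_{n-1}=\sigma_{n-1}^{(-1)^n} \]
is a positive cone. Their example has served as a model for later constructions, such as those of Navas~\cite{Navas} and Ito~\cite{Ito} on torus knot groups.

Dehornoy~\cite{Otype} proposed to study such cones through their monoid presentations (see also~\cite[Chapter~XII]{Foundations}). His method, based on subword reversing, applies to \emph{triangular} presentations, in which the generators are linked by a chain of relations of the form $s=s'w$. It covers cones in torus knot groups and in some of their amalgamated products, and in particular
\[ \DD{3}=\langle\, s_1,s_2 \mid s_1=s_2s_1^2s_2\,\rangle. \]
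He also proved that the method fails for $\DD{n}$ as soon as $n\geq 4$, for lack of a triangular presentation~\cite[Section~9]{Otype}. This leaves the following question, which to our knowledge has remained open for every $n\geq 4$.

\begin{question}\label{q:main}
Is the monoid $\DD{n}$ finitely presented? If so, what are its defining relations?
\end{question}

A presentation of the group does not answer this question. Derivations in $\B_n$ may insert pairs $s_i^{-1}s_i$, whereas a derivation in the monoid has to go through words in the $s_i$'s alone. Moreover, as the relation above shows, $s_1$ is a proper factor of itself. So there is no length function on which to run an induction, and the classical cancellativity criteria of Garside theory are not available.

We answer Question~\ref{q:main} for all $n$. Write $m=s_{n-1}$ and $p=s_{n-2}$, and for $2\leq j\leq n-1$ define a word $w_j$ by
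\begin{equation}\label{eq:w}
w_j=\begin{cases}
s_{j-1}\,m & \text{if $n$ is odd and $j$ is even,}\\
p^2m^2\,s_{j-1}\,m & \text{if $n$ is odd and $j$ is odd,}\\
m\,s_{j-1} & \text{if $n$ is even and $j$ is odd,}\\
m\,s_{j-1}\,m^2p^2 & \text{if $n$ is even and $j$ is even.}
\end{cases}
\end{equation}
The following statement gathers Theorem~\ref{thm:main} and Propositions~\ref{prop:lower} and~\ref{prop:fp}.

\begin{theorem}\label{thm:intro}
Let $n\geq 2$.
\begin{enumerate}
\item The monoid $\DD{n}$ is presented by the generators $s_1,\dots,s_{n-1}$ and the $\binom{n-1}{2}$ relations
\[ s_i=s_j\,s_i\,w_j\quad(i\text{ odd}),\qquad\qquad s_i=w_j\,s_i\,s_j\quad(i\text{ even}), \]
where $1\leq i<j\leq n-1$.
\item For $n\geq 4$, every finite presentation of $\DD{n}$ has at least $n-1$ relations.
\item The monoid $\DD{n}$ is of type left-$\mathrm{FP}_\infty$ and right-$\mathrm{FP}_\infty$.
\end{enumerate}
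\end{theorem}

For instance, with $a=s_1$, $b=s_2$, $c=s_3$, we get
\[ \DD{4}=\langle\, a,b,c \mid a=bacac^2b^2,\ \ a=cacb,\ \ b=cb^2c\,\rangle, \]
and no presentation of this monoid has fewer relations.

As group relations, those of Theorem~\ref{thm:intro} are rewritings of the relations in Gobet's presentation of the braid group on the generators $\sigma_1\sigma_2\cdots\sigma_i$~\cite[Section~5]{Gobet}; see Remark~\ref{rmq:gobet}. That an inverse generator can be absorbed by a neighbouring $s_1$ is the observation behind finite generation in~\cite{DD,Navas,Ito}. Our task is to show that this absorption can be carried out coherently along a whole derivation. The derivations to which we apply it are supplied by Dehornoy's handle reduction~\cite{Deh97}.

Section~\ref{sec:orderings} collects what we need on braid orderings. In Section~\ref{sec:nonneg} we present a larger monoid, generated by $\sigma_1$ and the subgroup $\langle\sigma_2,\dots,\sigma_{n-1}\rangle$. From this we deduce the presentation of $\DD{n}$ in Section~\ref{sec:main}, by induction on $n$. The other two parts of Theorem~\ref{thm:intro} are proved in Section~\ref{sec:related}.

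\section{Orderings of braid groups}\label{sec:orderings}

This section fixes the notation and states the results that we quote. Let $n\geq 2$. The group $\B_n$ has generators $\sigma_1,\dots,\sigma_{n-1}$, subject to $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ and to $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|\geq 2$. The submonoid generated by the $\sigma_i$'s is denoted by $\B_n^+$.

\begin{nota}
For $1\leq i\leq n-1$ we put $G_i=\langle\sigma_i,\dots,\sigma_{n-1}\rangle\cong\B_{n-i+1}$ and $\delta_i=\sigma_i\sigma_{i+1}\cdots\sigma_{n-1}$. We also put $G_n=\{1\}$, $\delta_n=1$ and $t=\sigma_{n-1}$. Thus $s_i=\delta_i$ for odd $i$, and $s_i=\delta_i^{-1}$ for even $i$.
\end{nota}

By Garside~\cite{Garside}, the element $\delta_1^n$ is central in $\B_n$, and for every braid $g$ we have $\delta_1^{ne}g\in\B_n^+$ for all large $e$.

\subsection{Positive cones}

\begin{definition}[Positive cone]
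A submonoid $P$ of a group $G$ is a \emph{positive cone} if $P\cup P^{-1}=G$ and $P\cap P^{-1}=\{1\}$.
\end{definition}

\begin{definition}[$\sigma_i$-positive braid]
A braid word is \emph{$\sigma_i$-positive} if it contains $\sigma_i$, but neither $\sigma_i^{-1}$ nor any $\sigma_j^{\pm1}$ with $j<i$. It is \emph{$\sigma_i$-negative} if its inverse is $\sigma_i$-positive. The same terms apply to the braids that such words represent.
\end{definition}

\begin{theorem}[Dehornoy~\cite{Deh94}, see also~\cite{DDRW}]\label{thm:dehornoy}
A braid is $\sigma_i$-positive or $\sigma_i$-negative if and only if it lies in $G_i\setminus G_{i+1}$, and it is never both.
\end{theorem}

\begin{theorem}[Dubrovina--Dubrovin~\cite{DD}]\label{thm:DD}
The monoid $\DD{n}$ consists of $1$, the $\sigma_i$-positive braids with $i$ odd, and the $\sigma_i$-negative braids with $i$ even. In particular it is a positive cone of $\B_n$.
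\end{theorem}

\begin{lemma}\label{lem:face}
A word in $s_1,\dots,s_{n-1}$ which represents an element of $G_i$ contains no $s_j$ with $j<i$. In particular $\DD{n}\cap G_i$ is generated by $s_i,\dots,s_{n-1}$.
\end{lemma}

\begin{proof}
If $j$ is the least index occurring in the word, then the braid is $\sigma_j$-positive or $\sigma_j$-negative. It is therefore not in $G_{j+1}$.
\end{proof}

The braid relations give $\delta_i^{-1}\sigma_k\delta_i=\sigma_{k-1}$ for $i<k\leq n-1$. Hence
\begin{equation}\label{eq:delta}
\delta_i^{-1}\,\delta_j\,\delta_i=\delta_{j-1}\,t^{-1}\qquad\text{for } 1\leq i<j\leq n.
\end{equation}

\begin{rmq}\label{rmq:gobet}
The anti-automorphism $\sigma_i\mapsto\sigma_{n-i}$ sends $\delta_i$ to $\rho_{n-i}$, where $\rho_k=\sigma_1\cdots\sigma_k$. It turns the relations~\eqref{eq:delta} with $j<n$ into $\rho_1\rho_l\rho_k=\rho_{k+1}\rho_l$ for $k<l$. Gobet~\cite[Section~5]{Gobet} showed that these present the braid group.
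\end{rmq}

\subsection{Handle reduction}

\begin{definition}[Handle]
A \emph{$\sigma_i$-handle} is a word $\sigma_i^{e}\,g\,\sigma_i^{-e}$, where $e=\pm1$ and $g$ only involves letters $\sigma_j^{\pm1}$ with $j>i$. It is \emph{permitted} if $g$ does not contain both $\sigma_{i+1}$ and $\sigma_{i+1}^{-1}$. To \emph{reduce} a permitted handle occurring in a word, one deletes its first and last letters and replaces each $\sigma_{i+1}^{d}$ in $g$ (with $d=\pm1$) by $\sigma_{i+1}^{-e}\sigma_i^{d}\sigma_{i+1}^{e}$.
\end{definition}

A reduction does not change the braid. A shortest handle in a word is permitted, so a word which contains a handle can be reduced.

\begin{theorem}[Dehornoy~\cite{Deh97}]\label{thm:handle}
Every sequence of reductions of permitted handles is finite.
\end{theorem}

\section{The monoid of \texorpdfstring{$\sigma_1$}{sigma1}-nonnegative braids}\label{sec:nonneg}

In this section $n\geq 3$. We write $H=G_2$ and $K=G_3$.

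\subsection{A presentation}

Let $L$ be the monoid obtained from the group $H$ by adjoining one generator $x$, which is not assumed invertible, and the relations
\begin{equation}\label{eq:L}
x\sigma_2x=\sigma_2x\sigma_2,\qquad x\kappa=\kappa x\quad(\kappa\in K).
\end{equation}
Sending $x$ to $\sigma_1$ defines a homomorphism $L\to\B_n$. Its image consists of $H$ and the $\sigma_1$-positive braids.

\begin{prop}\label{prop:L}
The homomorphism $L\to\B_n$ is injective.
\end{prop}

\begin{proof}
We view braid words without $\sigma_1^{-1}$ as elements of $L$, reading $\sigma_1$ as $x$. Let $g$ be a word in $\sigma_2$ and $\sigma_3^{\pm1},\dots,\sigma_{n-1}^{\pm1}$, and let $\widehat g$ be obtained from it by replacing each $\sigma_2$ by $\sigma_2^{-1}\sigma_1\sigma_2$. Since $x\sigma_2=(\sigma_2^{-1}x\sigma_2)x$, we have
\begin{equation}\label{eq:hat}
x\,g=\widehat g\,x\quad\text{in } L.
\end{equation}

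Let $u,v$ be words without $\sigma_1^{-1}$ which represent the same braid. By Theorem~\ref{thm:dehornoy}, either both contain $\sigma_1$ or neither does. In the second case they are equal in $H$, hence in $L$. In the first case write $u=u_0\sigma_1g_1$ and $v=v_0\sigma_1g_2$, with no $\sigma_1$ in $g_1$ or $g_2$. Then
\[ uv^{-1}=u_0\,\sigma_1\,g_1g_2^{-1}\,\sigma_1^{-1}\,v_0^{-1}. \]
Reduce handles inside $g_1g_2^{-1}$ until it becomes a word $g$ without handles. Then $\sigma_2$ occurs in $g$ with at most one sign, so that $\sigma_1g\sigma_1^{-1}$ is a permitted handle. Reducing it yields a word $u'v'^{-1}$, as follows.
\begin{itemize}
\item If $g$ contains no $\sigma_2^{-1}$, then $u'=u_0\widehat g$ and $v'=v_0$. As $g_1=gg_2$ in $H$, Equation~\eqref{eq:hat} gives $u=u'xg_2$ and $v=v'xg_2$ in $L$.
\item Otherwise $u'=u_0$ and $v'=v_0\widehat{g^{-1}}$. As $g_2=g^{-1}g_1$ in $H$, we get $u=u'xg_1$ and $v=v'xg_1$ in $L$.
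\end{itemize}
In both cases $u',v'$ contain no $\sigma_1^{-1}$ and represent the same braid, and $u'=v'$ in $L$ implies $u=v$ in $L$. We now repeat the argument with $(u',v')$. Since $u'v'^{-1}$ arises from $uv^{-1}$ by at least one handle reduction, Theorem~\ref{thm:handle} shows that we eventually reach a pair of words without $\sigma_1$. These are equal in $L$, and so are $u$ and $v$.
\end{proof}

\subsection{Chains}

We now replace the generator $\sigma_1$ by $s_1$.

\begin{nota}
We put $a=s_1=\delta_1$ and $b=s_2=\delta_2^{-1}$, so that $\sigma_1=ab$. For $\kappa\in K$ we put $\phi(\kappa)=a^{-1}\kappa a$. Then $\phi(\sigma_j)=\sigma_{j-1}$ for $j\geq 3$. Hence $\phi(\kappa)\in H$, and also $\phi(\kappa)=b\kappa b^{-1}$.
\end{nota}

By the definition of $\phi$ and by~\eqref{eq:delta} with $(i,j)=(1,2)$, the following hold in $\B_n$:
\begin{equation}\label{eq:moves}
a=\kappa\,a\,\phi(\kappa)^{-1}\quad(\kappa\in K),\qquad\qquad a=b\,a\,a\,t^{-1}.
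\end{equation}

\begin{definition}[Chains and moves]
A \emph{chain} of length $k\geq 0$ is a tuple $(h_0,\dots,h_k)$ of elements of $H$. Its \emph{value} is the braid $h_0ah_1\cdots ah_k$. For $1\leq i\leq k$, we define two operations \emph{at position $i$}:
\begin{itemize}
\item the \emph{slide} by $\kappa\in K$ replaces $(h_{i-1},h_i)$ by $(h_{i-1}\kappa,\ \phi(\kappa)^{-1}h_i)$;
\item the \emph{expansion} replaces $(h_{i-1},h_i)$ by $(h_{i-1}b,\ 1,\ t^{-1}h_i)$.
\end{itemize}
A \emph{move} is a slide, an expansion, or the inverse of an expansion.
\end{definition}

Moves preserve the value. The slide by $\kappa$ is undone by the slide by $\kappa^{-1}$.

\begin{cor}\label{cor:chains}
Two chains with the same value are connected by a sequence of moves.
\end{cor}

\begin{proof}
Let $L'$ be the monoid obtained from $H$ by adjoining a generator $a$ and the relations~\eqref{eq:moves}. Its elements are the classes of chains under moves, so we have to show that $L'\to\B_n$ is injective. The monoid $L'$ is generated by $H$ and $x=ab$. By Proposition~\ref{prop:L}, it suffices to check the relations~\eqref{eq:L} in $L'$.

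For $\kappa\in K$ we have $\kappa x=a\phi(\kappa)b=ab\kappa=x\kappa$. Next, the second relation in~\eqref{eq:moves} reads $\delta_2\,a\,t=a^2$. Substitute $a=x\delta_2$, and use that $\delta_2=\sigma_2\delta_3$, where $\delta_3\in K$ commutes with $x$. This gives
\[ \sigma_2\,x\,\delta_3\delta_2t=x\sigma_2x\,\delta_3\delta_2. \]
By~\eqref{eq:delta} we have $\delta_3\delta_2t=\delta_2^2=\sigma_2\delta_3\delta_2$ in $H$. As $\delta_3\delta_2$ is invertible, we conclude that $\sigma_2x\sigma_2=x\sigma_2x$.
\end{proof}

\begin{lemma}\label{lem:inter}
If $h\in H$ and $a^{-1}ha\in H$, then $h\in K$.
\end{lemma}

\begin{proof}
Since $a\in\sigma_1H$, we have $\sigma_1^{-1}h\sigma_1\in H$. Suppose that $h\notin K$. Then $h$ is $\sigma_2$-positive or $\sigma_2$-negative. Now $\sigma_1^{-1}\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2^{-1}$, and $\sigma_1$ commutes with $K$. So $\sigma_1^{-1}h\sigma_1$ is $\sigma_1$-positive or $\sigma_1$-negative, which contradicts Theorem~\ref{thm:dehornoy}.
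\end{proof}

\section{A finite presentation of the Dubrovina--Dubrovin monoid}\label{sec:main}

\subsection{Definition and first properties}

\begin{definition}
Let $M_n$ be the monoid with generators $s_1,\dots,s_{n-1}$ and, for $1\leq i<j\leq n-1$, the relation
\[ (R_{i,j})\qquad s_i=s_j\,s_i\,w_j\ \text{ if $i$ is odd},\qquad s_i=w_j\,s_i\,s_j\ \text{ if $i$ is even}, \]
where $w_j$ is given by~\eqref{eq:w}. We write $\equiv$ for equality in $M_n$. The \emph{value} of a word in the $s_i$'s is the braid that it represents.
\end{definition}

\begin{exple}
For $n=5$ the six relations are
\begin{align*}
s_1&=s_2s_1^2s_4, & s_1&=s_3s_1s_3^2s_4^2s_2s_4, & s_1&=s_4s_1s_3s_4,\\
s_2&=s_3^2s_4^2s_2s_4s_2s_3, & s_2&=s_3s_4s_2s_4, & s_3&=s_4s_3^2s_4.
\end{align*}
Read backwards, the second row is the presentation for $n=4$.
\end{exple}

\begin{lemma}\label{lem:relations}
Let $n\geq 3$.
\begin{enumerate}
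\item The value of $w_j$ is $s_{j-1}t^{-1}$ if $j$ is even, and $t\,s_{j-1}$ if $j$ is odd. In both cases it equals $\delta_i^{-1}s_j^{-1}\delta_i$ for every $i<j$.
\item The relations $(R_{i,j})$ hold in $\B_n$.
\item If $n$ is even, then $w_2\,m\equiv s_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:delta}, the braid $\delta_i^{-1}s_j^{-1}\delta_i$ equals $s_{j-1}t^{-1}$ for even $j$ and $t\,s_{j-1}$ for odd $j$. The relation $(R_{i,j})$ holds in $\B_n$ exactly when $w_j$ has this value.

Note that $m=t$ if $n$ is even and $m=t^{-1}$ if $n$ is odd. So $w_j$ has the required value whenever $j$ and $n$ have different parities. In particular all the relations $(R_{i,n-1})$ hold in $\B_n$. Among them is $(R_{n-2,n-1})$, which reads $p=mp^2m$ for either parity of $n$.

If $n$ and $j$ are even, then $(R_{j-1,n-1})$ and $(R_{n-2,n-1})$ give
\[ s_{j-1}\equiv m\,s_{j-1}\,m\,p\equiv m\,s_{j-1}\,m^2p^2\,m=w_j\,m. \]
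If $n$ and $j$ are odd, they give
\[ s_{j-1}\equiv p\,m\,s_{j-1}\,m\equiv m\,p^2m^2\,s_{j-1}\,m=m\,w_j. \]
As the relations used hold in $\B_n$, the word $w_j$ has the required value in these two cases as well. The first computation with $j=2$ proves~(3).
\end{proof}

We thus have a surjective homomorphism $M_n\to\DD{n}$. We shall prove by induction on $n$ that it is injective. This is clear for $n=2$. Until the end of the section, \emph{we assume that $n\geq 3$ and that $M_{n-1}\to\DD{n-1}$ is injective}. We put
\[ Q=\DD{n}\cap H. \]
This is a positive cone of $H$, and it contains all $\sigma_2$-negative and all $\sigma_3$-positive braids.

\begin{lemma}\label{lem:Q}
The monoid $Q$ is presented by $s_2,\dots,s_{n-1}$ and the relations $(R_{i,j})$ with $i\geq 2$.
\end{lemma}

\begin{proof}
Compose the isomorphism $\B_{n-1}\to H$, $\sigma_i\mapsto\sigma_{i+1}$, with inversion. We get an anti-isomorphism which sends each generator $s_i$ of $\DD{n-1}$ to the generator $s_{i+1}$ of $\DD{n}$. By Lemma~\ref{lem:face} it maps $\DD{n-1}$ onto $Q$. Now reversing words and raising indices by one turns the word $w_j$ for $n-1$ strands into the word $w_{j+1}$ for $n$ strands, as one reads off from~\eqref{eq:w}. It therefore turns the relation $(R_{i,j})$ of $M_{n-1}$ into the relation $(R_{i+1,j+1})$ of $M_n$.
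\end{proof}

We may thus regard $Q$ as a submonoid of $M_n$. Call a chain \emph{positive} if its entries lie in $Q$. A positive chain $(h_0,\dots,h_k)$ defines an element $h_0ah_1\cdots ah_k$ of $M_n$. A word with $k$ occurrences of the letter $a=s_1$ gives a positive chain of length $k$, which defines the same element of $M_n$ as the word.

\subsection{Slides of positive chains}

\begin{lemma}\label{lem:slide}
If $\kappa\in Q\cap K$, then $\phi(\kappa)^{-1}\in Q$ and $a\equiv\kappa\,a\,\phi(\kappa)^{-1}$.
\end{lemma}

\begin{proof}
Let $j\geq 3$. The word $w_j$ does not contain $a$, and its value is $\phi(s_j)^{-1}$. So for $\kappa=s_j$ the statement is the relation $(R_{1,j})$. The statement is stable under products, and these elements generate $Q\cap K$.
\end{proof}

Hence a slide by an element of $Q\cap K$ takes a positive chain to a positive chain which defines the same element of $M_n$.

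\begin{definition}[Itinerary]
The \emph{itinerary} of a chain $(h_0,\dots,h_k)$ is the sequence of the $k-1$ cosets $h_0a\cdots h_{i-1}aH$, for $1\leq i\leq k-1$. It is empty if $k\leq 1$.
\end{definition}

\begin{lemma}\label{lem:itinerary}
Two positive chains with the same length, value and itinerary define the same element of $M_n$.
\end{lemma}

\begin{proof}
Let the chains be $(h_0,\dots,h_k)$ and $(h'_0,\dots,h'_k)$. For $1\leq i\leq k$ put $g_i=h_0ah_1\cdots ah_{i-1}$, define $g'_i$ in the same way, and put $\kappa_i=g_i^{-1}g'_i$. The assumptions give $g_iH=g'_iH$ and $g_iaH=g'_iaH$. So $\kappa_i\in K$ by Lemma~\ref{lem:inter}.

A slide by $\kappa$ at position $i$ multiplies $g_i$ on the right by $\kappa$, and leaves the other $g_j$'s unchanged. For each $i$, slide the first chain by $\kappa_i$ at position $i$ if $\kappa_i\in Q$. Otherwise slide the second chain by $\kappa_i^{-1}\in Q$ at position $i$. By Lemma~\ref{lem:slide}, the two elements of $M_n$ do not change. Afterwards $g_i=g'_i$ for all $i$, and the values still agree. So the two chains coincide.
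\end{proof}

\subsection{Absorbing inverses}

The relation $(R_{1,j})$ allows us to think of the word $aw_j$ as a substitute for $s_j^{-1}a$. The next proposition shows that these substitutions are compatible with the relations of $Q$.

\begin{prop}\label{prop:omega}
The assignment $s_j\mapsto w_j$, for $2\leq j\leq n-1$, extends to an anti-homomorphism $\omega\colon Q\to M_n$. For every $q\in Q$ we have
\begin{equation}\label{eq:omega}
q\,a\,\omega(q)\equiv a.
\end{equation}
\end{prop}

\begin{proof}
Define $\omega$ on words in $s_2,\dots,s_{n-1}$ by $\omega(s_{j_1}\cdots s_{j_r})=w_{j_r}\cdots w_{j_1}$. Then~\eqref{eq:omega} follows from the relations $(R_{1,j})$ by induction on $r$. By Lemma~\ref{lem:Q}, it remains to prove that $\omega(u)\equiv\omega(v)$ for each relation $u=v$ of the form $(R_{i,j})$ with $i\geq 2$. We may assume $n\geq 4$, since otherwise there is no such relation.

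By Lemma~\ref{lem:relations}, the words $\omega(u)$ and $\omega(v)$ have the same value $a^{-1}u^{-1}a$. The letter $a$ occurs once in $w_2$ and not at all in the other $w_j$'s. So the number of letters $a$ in $\omega(u)$ is the number of letters $s_2$ in $u$, and likewise for $v$. We distinguish three cases.
\begin{itemize}
\item {\bf Case $i\geq 3$.} Neither $u$ nor $v$ contains $s_2$. Lemma~\ref{lem:itinerary} applies, with chains of length $0$.

\item {\bf Case $i=2$, $j\geq 4$.} The word $w_j$ does not contain $s_2$, so each of $u,v$ contains $s_2$ once. Lemma~\ref{lem:itinerary} applies, with chains of length $1$.

\item {\bf Case $i=2$, $j=3$.} The relation is $s_2=w_3s_2s_3$, and we have to show that
\begin{equation}\label{eq:hard}
w_2\equiv w_3\,w_2\,\omega(w_3).
\end{equation}
Since $w_3$ contains $s_2$ once, the right-hand side gives a positive chain of length $2$. The values of $w_3$ and $w_2$ are $tb$ and $at^{-1}$, so its itinerary is the coset $tbaH$.

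Put $\kappa=t=\sigma_3$ if $n=4$, and $\kappa=t\sigma_3$ if $n\geq 5$. Put $h=\phi(\kappa)^{-1}t^{-1}$. The braid $\kappa$ is $\sigma_3$-positive and $h$ is $\sigma_2$-negative, so both lie in $Q$. The chain $(\kappa,h)$ has value $at^{-1}$. By Lemma~\ref{lem:itinerary} for length $1$, and then by $(R_{1,2})$, we get
\[ w_2\equiv\kappa\,a\,h\equiv\kappa\,b\,a\,w_2\,h. \]
The last expression gives a positive chain of length $2$ with itinerary $\kappa baH$. We claim that this coset is $tbaH$. This is clear for $n=4$. For $n\geq 5$ it holds because $\sigma_3=\delta_2^{-1}\sigma_4\delta_2$ commutes with $ba=\delta_2^{-1}\sigma_1\delta_2$. Now~\eqref{eq:hard} follows from Lemma~\ref{lem:itinerary} for length $2$. \qedhere
\end{itemize}
\end{proof}

Since $H=Q\cup Q^{-1}$ and $Q\cap Q^{-1}=\{1\}$, we can now lift every braid $ha$, with $h\in H$, to $M_n$.

\begin{definition}
For $h\in H$ we define $[h]\in M_n$ by
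\[ [h]=h\,a\quad\text{if } h\in Q,\qquad\qquad [h]=a\,\omega(h^{-1})\quad\text{if } h^{-1}\in Q. \]
\end{definition}

\begin{lemma}\label{lem:bracket}
For all $h\in H$ and $q\in Q$ we have
\begin{enumerate}
\item $q\,[h]\equiv[qh]$,
\item $[hq]\,\omega(q)\equiv[h]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear if $h\in Q$. Let $h=r^{-1}$ with $r\in Q$. If $q'=qr^{-1}$ lies in $Q$, then~\eqref{eq:omega} gives
\[ q\,[h]\equiv q'\,r\,a\,\omega(r)\equiv q'a=[qh]. \]
Otherwise $r'=rq^{-1}$ lies in $Q$. Then $r=r'q$, and
\[ q\,[h]\equiv q\,a\,\omega(q)\,\omega(r')\equiv a\,\omega(r')=[qh]. \]

(2) If $hq\in Q$, then $[hq]\,\omega(q)\equiv(hq)\,[q^{-1}]\equiv[h]$ by~(1). Otherwise $r=(hq)^{-1}$ lies in $Q$. Then $h^{-1}=qr\in Q$, and $[h]\equiv a\,\omega(r)\,\omega(q)\equiv[hq]\,\omega(q)$.
\end{proof}

\subsection{Transport of derivations}

An entry of a chain which lies outside $Q$ can be absorbed by the letter $a$ on its right. Only the last entry has no such letter, which leads to the following definition.

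\begin{definition}[Admissible chain]
A chain $(h_0,\dots,h_k)$ is \emph{admissible} if $h_k\in Q$. In this case we put
\[ \Phi(h_0,\dots,h_k)=[h_0]\,[h_1]\cdots[h_{k-1}]\,h_k\in M_n. \]
\end{definition}

For a positive chain, this is the element of $M_n$ that it defines.

\begin{prop}\label{prop:Phi}
Two admissible chains which differ by a move have the same image under $\Phi$.
\end{prop}

\begin{proof}
We may assume that the second chain arises from the first, say $(h_0,\dots,h_k)$, by a slide or an expansion at position $i$. If $i<k$, write $\langle h\rangle=[h]$ for $h\in H$. If $i=k$, write $\langle h\rangle=h$ for $h\in Q$. In both cases $q\langle h\rangle\equiv\langle qh\rangle$ for all $q\in Q$.

Consider a slide by $\kappa$. Exchanging the two chains if necessary, we may assume that $\kappa\in Q$. Then $\kappa$ is a product of $s_j$'s with $j\geq 3$, so that $\omega(\kappa)$ is the element $\phi(\kappa)^{-1}$ of $Q$. By Lemma~\ref{lem:bracket},
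\[ [h_{i-1}\kappa]\,\langle\phi(\kappa)^{-1}h_i\rangle\equiv[h_{i-1}\kappa]\,\omega(\kappa)\,\langle h_i\rangle\equiv[h_{i-1}]\,\langle h_i\rangle. \]

Now consider an expansion. Lemma~\ref{lem:bracket} gives $[h_{i-1}]\equiv[h_{i-1}b]\,w_2$, and we have $[1]=a$. So it suffices to check that
\[ w_2\,\langle h_i\rangle\equiv a\,\langle t^{-1}h_i\rangle. \]
If $n$ is odd, this holds because $w_2=am$ and $m=t^{-1}\in Q$. If $n$ is even, then $m=t\in Q$, hence $\langle h_i\rangle\equiv m\,\langle t^{-1}h_i\rangle$. In this case we conclude with $w_2m\equiv a$, from Lemma~\ref{lem:relations}.
\end{proof}

The moves given by Corollary~\ref{cor:chains} may pass through chains which are not admissible. To avoid this, we first bring the last entry to a standard form. Put $z=b^{\,n-1}$, which is central in $H\cong\B_{n-1}$.

\begin{lemma}\label{lem:last}
Let $(h_0,\dots,h_k)$ be an admissible chain with $k\geq 1$. For all large $e$, it is connected to a chain with last entry $z^e$ by moves which only involve admissible chains.
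\end{lemma}

\begin{proof}
A move at the last position can multiply the last entry on the left by $\sigma_j^{-1}$, for any $j$ with $2\leq j\leq n-1$. Indeed, for $j\leq n-2$ this is achieved by the slide by $\sigma_{j+1}$, and for $j=n-1$ by the expansion.

For large $e$, the braid $z^{e-1}h_k^{-1}$ is represented by a word in $\sigma_2^{-1},\dots,\sigma_{n-1}^{-1}$. Moreover $z=(\sigma_{n-1}^{-1}\cdots\sigma_2^{-1})^{n-1}$. Hence $z^eh_k^{-1}=(z^{e-1}h_k^{-1})z$ is represented by a word $v$ in these letters which ends with $\sigma_2^{-1}$. Multiply the last entry on the left by the letters of $v$, taken from right to left. At each stage it equals $v'h_k$, where $v'$ is a nonempty suffix of $v$. As $v'$ is $\sigma_2$-negative, we have $v'h_k\in Q$. At the end the last entry is $z^e$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\geq 2$, the homomorphism $M_n\to\DD{n}$ is an isomorphism.
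\end{theorem}

\begin{proof}
We complete the induction step. Let $u,v$ be words in $s_1,\dots,s_{n-1}$ with the same value. If one of them does not contain $a$, then neither does the other, by Lemma~\ref{lem:face}. In that case $u\equiv v$ by Lemma~\ref{lem:Q}.

Otherwise $u$ and $v$ give positive chains of length at least $1$. By Lemma~\ref{lem:last} and Proposition~\ref{prop:Phi}, for some $e$ there are chains such that
\[ u\equiv\Phi(h_0,\dots,h_{k-1},z^e)\qquad\text{and}\qquad v\equiv\Phi(h'_0,\dots,h'_{l-1},z^e), \]
both having the same value as $u$. Then the chains $(h_0,\dots,h_{k-1})$ and $(h'_0,\dots,h'_{l-1})$ also have equal values. By Corollary~\ref{cor:chains} they are connected by moves. Append the entry $z^e\in Q$ to every chain in this sequence. We obtain a sequence of moves between admissible chains, and Proposition~\ref{prop:Phi} yields $u\equiv v$.
\end{proof}

\section{Related finiteness properties}\label{sec:related}

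\subsection{The number of relations}

\begin{prop}\label{prop:lower}
Let $n\geq 4$ and let $\langle S\mid R\rangle$ be a finite presentation of the monoid $\DD{n}$. Then $|R|\geq|S|\geq n-1$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:face}, a product of elements of $\DD{n}$ lies in $G_i$ only if all its factors do. Writing $s_i$ as a product of elements of $S$, we see that $S$ meets $G_i\setminus G_{i+1}$. Hence $|S|\geq n-1$.

The group $\B_n$ is the group of fractions of $\DD{n}$, so $\langle S\mid R\rangle$ is also a group presentation of $\B_n$. Since $H_1(\B_n;\Z)=\Z$, the second homology group of the presentation complex is free of rank $|R|-|S|+1$. It surjects onto $H_2(\B_n;\Z)$, which is $\Z/2\Z$ for $n\geq 4$ by Arnold~\cite{Arnold}. Hence $|R|\geq|S|$.
\end{proof}

\begin{rmq}
In a right-triangular presentation in the sense of~\cite{Otype}, each generator $s$ has at most one relation of the form $s'=sw$, where $w$ is a nonempty word, and there are no other relations. If the generators are finitely many nontrivial elements of a positive cone, the largest one has no such relation, so that $|R|<|S|$. Proposition~\ref{prop:lower} therefore excludes right-triangular presentations of $\DD{n}$, for $n\geq 4$, on every finite set of nontrivial generators. This gives a homological explanation of the obstruction in~\cite[Section~9]{Otype}.
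\end{rmq}

\subsection{Free resolutions}

A monoid $P$ is of \emph{type left-$\mathrm{FP}_\infty$} if the trivial left $\Z P$-module $\Z$ has a resolution by finitely generated free modules. The right-hand version is defined symmetrically. The monoid $\B_n^+$ has both properties~\cite{Squier,DL}. We use the criterion of Bieri and Eckmann~\cite[Theorem~1.3]{Bieri}: a finitely presented left module $N$ over a ring $A$ has such a resolution if $\operatorname{Tor}_k^A(V,N)=0$ for all $k\geq 1$ and all direct products $V$ of copies of $A$.

\begin{prop}\label{prop:fp}
The monoid $\DD{n}$ is of type left-$\mathrm{FP}_\infty$ and right-$\mathrm{FP}_\infty$.
\end{prop}

\begin{proof}
We treat left modules, the other case being symmetric. Put $A=\Z\DD{n}$ and $\zeta=s_1^n$. The elements of $\zeta\B_n^+$ are $\sigma_1$-positive, so $\Z\B_n^+\subseteq\zeta^{-1}A$. Thus $\Z\B_n$ is obtained from either of $A$ and $\Z\B_n^+$ by inverting the central element $\zeta$, and it is flat over both. The $A$-module $\Z$ is finitely presented, as the augmentation ideal is generated by the elements $s_i-1$.

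Let $F$ be a resolution of $\Z$ by finitely generated free $\Z\B_n^+$-modules, with chosen bases. Then $C=F[\zeta^{-1}]$ is a free resolution of $\Z$ over $\Z\B_n$, hence a flat one over $A$. Since $\zeta$ acts trivially on $\Z$, there is a $\Z\B_n$-linear homotopy $\eta$ on $C$ with $\partial\eta+\eta\partial=1-\zeta$.

Let $V$ be a product of copies of $A$, indexed by a set $I$, and let $k\geq 1$. The group $\operatorname{Tor}_k^A(V,\Z)$ is the $k$-th homology group of $V\otimes_AC$. An element of $V\otimes_AC_k$ is a family $(c_\iota)_{\iota\in I}$ of elements of $C_k$ whose coordinates all lie in $\zeta^{-e}A$, for some $e$ independent of $\iota$. Suppose that this family is a cycle. For each $\iota$ choose $r=r(\iota)\geq 1$ with $\zeta^rc_\iota\in F_k$, and then $d_\iota\in F_{k+1}$ with $\partial d_\iota=\zeta^rc_\iota$. We have
\[ c_\iota=\partial\Bigl(d_\iota+\eta\bigl((1+\zeta+\dots+\zeta^{r-1})c_\iota\bigr)\Bigr). \]
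The coordinates of $d_\iota$ lie in $\zeta^{-1}A$. The matrix of $\eta$ on $C_k$ has its entries in $\zeta^{-e'}A$ for some $e'$, so the coordinates of the second summand lie in $\zeta^{-e-e'}A$. These bounds do not depend on $\iota$. The family is therefore a boundary in $V\otimes_AC$.
\end{proof}

We end with a limitation of our approach. The proof of Theorem~\ref{thm:main} takes the orderability of $\B_n$ and the termination of handle reduction as input. For $n=3$, by contrast, Dehornoy~\cite{Otype} derives orderability from the presentation by subword reversing. We do not know whether this can be done for more strands.

\begin{question}
Let $n\geq 4$. Does $\DD{n}$ admit a finite presentation which is complete for subword reversing?
\end{question}

\end{document}
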